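\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{times,amssymb,amsmath,amsthm,esint}
\usepackage{typearea}
\areaset{13.4cm}{22.5cm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\dz}{\,dz}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}
\title[A short proof of the global gradient bound]{A short proof of the global gradient bound\\ for the parabolic $p$-Laplacian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
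B\"ogelein proved that solutions of the parabolic $p$-Laplacian system with $p\ge2$, and of asymptotically regular systems, are Lipschitz continuous up to the lateral boundary for general Dirichlet data. We give a short proof of this theorem under the original hypotheses and with the original quantitative estimate. It consists of one rescaling, one comparison estimate and one induction. There are no separate arguments for a degenerate and a non-degenerate regime, or for interior and boundary cylinders. The only regularity results used are the interior estimate of DiBenedetto \& Friedman and the interior Schauder estimate for linear systems.
\end{abstract}

\maketitle

\section{Introduction}

The interior regularity theory of the parabolic $p$-Laplacian system
\begin{equation}\label{plap}
 \partial_tu-\Div\big(|Du|^{p-2}Du\big)=0
\end{equation}
goes back to DiBenedetto \& Friedman \cite{DF1,DF2}. They showed that $Du$ is locally H\"older continuous, which extended the elliptic theorems of Ural'tseva \cite{Ur} and Uhlenbeck \cite{Uh}. Their method makes up for the lack of homogeneity of \eqref{plap} by working on intrinsic cylinders, whose height is $\lambda^{2-p}\rho^2$ when the radius is $\rho$ and the gradient has size $\lambda$.

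Less is known at the lateral boundary. For a single equation the maximum principle is available; see \cite{DMV} for a boundary gradient bound. For systems, Chen \& DiBenedetto \cite{CD} obtained H\"older continuity of $Du$ when the lateral data vanish. For general data they obtained H\"older continuity of $u$ with every exponent below one. The exponent one was reached by Foss \cite{Fo} in the elliptic case and by B\"ogelein \cite{Bo} in the parabolic case. For smooth data her theorem is the following.

\begin{theorem}\label{thm:intro}
Let $p\ge2$, let $\Omega\subset\R^n$ be a smooth bounded domain, and let $u$ be a weak solution of \eqref{plap} in $\Omega\times(0,T)$ with smooth Cauchy--Dirichlet data. Then, for every $\tau\in(0,T)$, the gradient $Du$ is bounded on $\Omega\times(\tau,T)$, and $u$ is Lipschitz continuous there in the parabolic metric.
\end{theorem}

The full result, Theorem \ref{thm:main} below, allows rough data. It also covers systems $\partial_tu-\Div a(Du)=0$ in which $a$ resembles the $p$-Laplacian field only for large gradients. The study of such asymptotically regular problems began with Chipot \& Evans \cite{CE}; see also \cite{GM}. Interior gradient bounds in the parabolic case were proved by Kuusi \& Mingione \cite{KM}. The later boundary estimates in \cite{BDLS,St} concern vanishing lateral data on convex domains. For general data we know of no proof other than the one in \cite{Bo}.

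That proof distinguishes two regimes. In the non-degenerate one it uses Caccioppoli and Poincar\'e inequalities together with interior and boundary versions of the $\mathcal A$-caloric approximation lemma. In the degenerate one it uses a refined form of the DiBenedetto--Friedman theory, and the intrinsic geometry changes from step to step. Both regimes are subdivided according to the distance to the boundary.

The purpose of this paper is to prove the full theorem without any of these steps. Several of our ingredients are borrowed. The flattening, the subtraction of the boundary datum, and the odd reflection of a comparison map defined on a half-cylinder are as in \cite{Bo}; see also \cite{CD}. From \cite{KM} we take the plan of fixing the scaling parameter once and comparing only with solutions of the $p$-Laplacian system; a fixed geometry is also used in \cite{BDGLS}. Our induction is a variant of the exit time argument of \cite{KM}, but it needs only the final statement of the DiBenedetto--Friedman theorem and no decay estimate extracted from its proof. The integration along a segment in Lemma \ref{lem:asymp} is due to Chipot \& Evans \cite{CE}. The observations that shorten the proof are explained at the end of the next section.

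\section{Statement of the result}

Let $n\ge2$, $N\ge1$, $p\ge2$ and $p'=p/(p-1)$. Let $\Omega\subset\R^n$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$. We study maps $u\colon\Omega_T\to\R^N$ solving
\begin{equation}\label{system}
 \left\{\begin{array}{cl}
 \partial_tu-\Div a(Du)=0&\text{in }\Omega_T,\\[3pt]
 u=g&\text{on }\big(\partial\Omega\times(0,T)\big)\cup\big(\overline\Omega\times\{0\}\big).
 \end{array}\right.
\end{equation}
The field $a\in C^1(\R^{Nn},\R^{Nn})$ is assumed to satisfy, for some $\K>0$,
\begin{equation}\label{asymp}
 \lim_{|\xi|\to\infty}\frac{|Da(\xi)-Db(\xi)|}{|\xi|^{p-2}}=0,
 \qquad b(\xi):=\K|\xi|^{p-2}\xi .
\end{equation}
Equivalently, there is a bounded function $\omega\colon[0,\infty)\to[0,\infty)$, tending to zero at infinity, with
\begin{equation}\label{omega}
 |Da(\xi)-Db(\xi)|\le\omega(|\xi|)(1+|\xi|)^{p-2}\qquad\text{for all }\xi\in\R^{Nn}.
\end{equation}
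Replacing $\omega(s)$ by $\sup_{s'\ge s}\omega(s')$, we take $\omega$ to be non-increasing.

Our cylinders are backward in time: for $z_o=(x_o,t_o)$ we put
\[
 Q_\rho(z_o):=B_\rho(x_o)\times(t_o-\rho^2,t_o].
\]
The datum $g$ is continuous on $\overline{\Omega}_T$, and for some $\beta\in(0,1)$ we require
\begin{equation}\label{data}
 \partial\Omega\in C^{1;\beta},\qquad Dg\in C^{0;\beta,0}(\overline\Omega_T),\qquad
 \partial_tg\in L^{p',(1-\beta)p'}(\Omega_T).
\end{equation}
The last two conditions mean that there is $\G<\infty$ such that
\begin{gather}
 |Dg(x,t)|\le\G,\qquad |Dg(x,t)-Dg(y,t)|\le\G|x-y|^\beta,\label{Dg}\\
 \int_{Q_\rho(z_o)\cap\Omega_T}|\partial_tg|^{p'}\dz\le\G^{p'}\rho^{\,n+2-(1-\beta)p'}\label{gt}
\end{gather}
for all $x,y\in\Omega$, $t\in(0,T)$, $z_o\in\Omega_T$ and $0<\rho<\diam\Omega_T$.

\begin{definition}
A \emph{weak solution} of \eqref{system} is a map
\[
 u\in C^0\big([0,T];L^2(\Omega,\R^N)\big)\cap L^p\big(0,T;W^{1,p}(\Omega,\R^N)\big)
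\]
such that $u(\cdot,0)=g(\cdot,0)$, $(u-g)(\cdot,t)\in W^{1,p}_0(\Omega,\R^N)$ for a.e.\ $t$, and
\[
 \int_{\Omega_T}u\cdot\partial_t\varphi-\langle a(Du),D\varphi\rangle\dz=0
 \qquad\text{for all }\varphi\in C_0^\infty(\Omega_T,\R^N).
\]
Weak solutions of the other systems below are understood in the corresponding energy classes.
\end{definition}

\begin{theorem}[B\"ogelein \cite{Bo}]\label{thm:main}
Assume \eqref{asymp} and \eqref{data}, and let $u$ be a weak solution of \eqref{system}. Then, for every $\tau\in(0,T)$,
\[
 Du\in L^\infty\big(\Omega\times(\tau,T),\R^{Nn}\big)
 \quad\text{and}\quad
 u\in C^{0;1,1/2}\big(\Omega\times(\tau,T),\R^N\big),
\]
where $C^{0;1,1/2}$ is the space of maps that are Lipschitz in $x$ and $\frac12$-H\"older in $t$. Moreover, there is $\rho_o\in(0,1]$ such that
\begin{equation}\label{main}
 |Du(z_o)|\le c_1\bigg(\frac1{\rho^{n+2}}\int_{Q_\rho(z_o)\cap\Omega_T}|Du|^p\dz\bigg)^{\frac12}+c_2
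\end{equation}
for a.e.\ $z_o\in\Omega_T$ and all $\rho\in(0,\rho_o]$ with $\rho^2\le t_o$. The constant $c_1$ depends only on $n,N,p,\K$. The constants $c_2$ and $\rho_o$ depend in addition on $\partial\Omega,\beta,|a(0)|,\omega(\cdot),\G$.
\end{theorem}

\begin{remark}
In \cite{Bo} the estimate involves the mean value of $|Du|^p$ over $\widetilde Q\cap\Omega_T$, where $\widetilde Q=B_\rho(x_o)\times(t_o-\rho^2,t_o+\rho^2)\subset\R^n\times(0,T)$. That form follows from \eqref{main}, because $Q_\rho(z_o)\subset\widetilde Q$ and $|\widetilde Q\cap\Omega_T|\le2|B_1|\rho^{n+2}$.
\end{remark}

We now describe the proof. We flatten the boundary, subtract $g$ and rescale with one large parameter $\lambda$. The system becomes a small perturbation of the $p$-Laplacian system on a unit cylinder cut by a half-space. We then approximate the gradient by constant matrices $A$ on shrinking cylinders, using three observations.

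First, if $v$ solves the $p$-Laplacian system and $|A|\ge1$, then $v-Ax$ solves a linear, uniformly parabolic system with H\"older coefficients, whether or not $Dv$ is close to $A$. So the excess decays as soon as it is bounded. It does not have to be small.

Second, this makes a degenerate regime unnecessary. If the iteration produces a matrix of norm less than one, we replace it by a matrix of norm one and carry on. The excess grows by at most $2$, which is harmless.

Third, we measure the excess of the odd extension on full cylinders, but solve the comparison problem only inside the half-space. Then $A$ need not be compatible with the boundary condition, and the position of the boundary never enters the estimates.

\section{Notation and auxiliary tools}

\subsection{Notation}\label{sec:notation}
We write $z=(x,t)$, $x=(x',x_n)$, $B_r=B_r(0)$ and $Q_r=Q_r(0)$. Matrices carry the Euclidean norm. Unless stated otherwise, $c$ denotes constants depending only on $n,N,p,\K$. We use the averaged norm
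\[
 \|F\|_r:=\bigg(\fint_{Q_r}|F|^2\dz\bigg)^{\frac12},
\]
and $C^\alpha(Q_r)$ is the H\"older space for the metric $\max\{|x-y|,|t-s|^{1/2}\}$.

Given $d>0$, we set
\[
 H:=\{x_n>-d\},\qquad B_r^+:=B_r\cap H,\qquad Q_r^+:=B_r^+\times(-r^2,0],
\]
and $\Gamma_r:=(B_r\cap\partial H)\times(-r^2,0]$, which may be empty. No constant will depend on $d$. The mirror image of $x$ in $\partial H$ is $x^*=(x',-2d-x_n)$, and
\begin{equation}\label{mirror}
 |x^*|^2-|x|^2=4d(d+x_n).
\end{equation}
In particular, the reflection maps $B_r\setminus\overline H$ into $B_r^+$.

A map $v\in L^p(-r^2,0;W^{1,p}(B_r^+))$ with zero trace on $\Gamma_r$ is always extended to $Q_r$ by $v(x,t):=-v(x^*,t)$. The extension belongs to $L^p(-r^2,0;W^{1,p}(B_r))$. Outside $\overline H$ it satisfies $Dv(x,t)=-Dv(x^*,t)R$, where $R=\operatorname{diag}(1,\dots,1,-1)$.

\subsection{The $V$-function}
Let $V(\xi):=|\xi|^{(p-2)/2}\xi$. We use the standard inequalities (see \cite{GM,DE})
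\begin{gather}
 c^{-1}|V(\xi)-V(\eta)|^2\le(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2\le c\,|V(\xi)-V(\eta)|^2,\label{V}\\
 |V(\xi)-V(\eta)|^2\le c\,\langle b(\xi)-b(\eta),\xi-\eta\rangle .\label{mono}
\end{gather}
By \eqref{V} we have $|\xi-\eta|^p\le c|V(\xi)-V(\eta)|^2$. We also need a form of the shifted Young inequality of \cite{DE}:
\begin{equation}\label{young}
 (|\xi|+|A|)^{p-2}|\xi-A||\xi-\eta|\le c\,|V(\xi)-V(A)|^2+c\,|V(\xi)-V(\eta)|^2 .
\end{equation}
If $|\xi-\eta|\le|\xi-A|$, the first term on the right suffices, by \eqref{V}. Otherwise $|\xi|+|A|\le3(|\xi|+|\eta|)$, and the second term suffices.

The maps $V$ and $b$ commute with the isometry $\xi\mapsto-\xi R$. Hence any two maps $v,w$ extended as in Section \ref{sec:notation} satisfy
\begin{equation}\label{double}
 \int_{Q_r}|V(Dw)-V(Dv)|^2\dz\le2\int_{Q_r^+}|V(Dw)-V(Dv)|^2\dz .
\end{equation}

Finally, $\langle Db(\xi)\eta,\eta\rangle\ge\K|\xi|^{p-2}|\eta|^2$, and $Db$ is homogeneous of degree $p-2$. On bounded sets $Db$ is H\"older continuous with exponent $\kappa$, where $\kappa:=\min\{1,p-2\}$ if $p>2$ and $\kappa:=1$ if $p=2$.

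\subsection{A priori estimates}
We call $v$ \emph{$p$-caloric} if it is a weak solution of $\partial_tv-\Div b(Dv)=0$. We quote two classical interior estimates. The first is due to DiBenedetto \& Friedman \cite{DF1,DF2}; see \cite[Chapter VIII, Theorem 5.1 and Chapter IX, Theorem 1.1]{Di}.

\begin{theorem}\label{thm:DF}
There is $\alpha_o=\alpha_o(n,N,p,\K)\in(0,1)$ such that every $p$-caloric map $v$ in $Q_1$ with $\fint_{Q_1}|Dv|^p\dz\le M^p$ satisfies
\[
 \|Dv\|_{C^{\alpha_o}(Q_{1/2})}\le c(n,N,p,\K,M).
\]
\end{theorem}

The second is the linear Schauder estimate, proved by the method of Campanato \cite{Ca}. For systems we refer to \cite{Sc}; see also \cite[Section 4.1]{DZ}.

\begin{theorem}\label{thm:Sch}
Let $\alpha\in(0,1)$ and $\nu,m>0$. Let $\mathcal B\colon Q_{1/2}\to\R^{Nn\times Nn}$ satisfy $\langle\mathcal B\xi,\xi\rangle\ge\nu|\xi|^2$ and $\|\mathcal B\|_{C^\alpha(Q_{1/2})}\le m$. Then every weak solution of $\partial_th-\Div(\mathcal BDh)=0$ in $Q_{1/2}$ satisfies
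\[
 \|Dh\|_{C^\alpha(Q_{1/8})}\le c(n,N,\alpha,\nu,m)\,\|Dh\|_{L^2(Q_{1/2})}.
\]
\end{theorem}

Together they give an estimate that is linear in the excess. From now on $\alpha:=\kappa\alpha_o$.

\begin{lemma}\label{lem:apriori}
Let $v$ be $p$-caloric in $Q_r$ with $\fint_{Q_r}|Dv|^p\dz\le M^p$, and let $A\in\R^{Nn}$ satisfy $1\le|A|\le M$. Put $E:=\|V(Dv)-V(A)\|_r$ and $A':=Dv(0)$. Then
\[
 |A'-A|\le c_ME
 \qquad\text{and}\qquad
 \sup_{Q_{\theta r}}|V(Dv)-V(A')|\le c_M\theta^\alpha E
\]
for all $\theta\in(0,\frac18]$, where $c_M$ depends only on $n,N,p,\K,M$.
\end{lemma}

\begin{proof}
Passing to $v(rx,r^2t)/r$, we may assume that $r=1$. Let $h:=v-Ax$. Theorem \ref{thm:DF} gives $\|Dh\|_{C^{\alpha_o}(Q_{1/2})}\le m$ with $m=m(n,N,p,\K,M)\ge1$. Since $b(A)$ is constant,
\[
 \partial_th-\Div(\mathcal BDh)=0\quad\text{in }Q_{1/2},\qquad
 \mathcal B:=\int_0^1Db(A+sDh)\,ds .
\]
The H\"older continuity of $Db$ gives $\|\mathcal B\|_{C^\alpha(Q_{1/2})}\le c_M$. For $0\le s\le\frac1{2m}$ we have $|A+sDh|\ge\frac12$, and therefore $\langle\mathcal B\xi,\xi\rangle\ge\K2^{1-p}m^{-1}|\xi|^2$. Theorem \ref{thm:Sch} now yields
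\[
 \|Dv-A\|_{C^\alpha(Q_{1/8})}\le c_M\|Dv-A\|_{L^2(Q_{1/2})}\le c_ME,
\]
where the last step uses \eqref{V} and $|A|\ge1$. Both assertions follow, because $V$ is Lipschitz continuous on bounded sets.
\end{proof}

At the boundary we need only the reflection principle.

\begin{lemma}\label{lem:reflect}
If $v$ is $p$-caloric in $Q_r^+$ and vanishes on $\Gamma_r$, then its odd extension is $p$-caloric in $Q_r$.
\end{lemma}

\begin{proof}
Extend $\phi\in C_0^\infty(B_r\times(-r^2,0),\R^N)$ by zero and put $\psi(x,t):=\phi(x,t)-\phi(x^*,t)$. The map $\psi(\cdot,t)$ vanishes on $\partial H$, and by \eqref{mirror} also on $\partial B_r\cap H$. So $\psi$ is an admissible test function in $Q_r^+$. Substituting $x\mapsto x^*$ in $B_r\setminus H$, we find
\[
 \int_{Q_r}v\cdot\partial_t\phi-\langle b(Dv),D\phi\rangle\dz
 =\int_{Q_r^+}v\cdot\partial_t\psi-\langle b(Dv),D\psi\rangle\dz=0.\qedhere
\]
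\end{proof}

\subsection{An asymptotic estimate}
For $\lambda\ge1$, $\Psi\in\R^{n\times n}$ and $G\in\R^{Nn}$ we define
\[
 a_\lambda(\xi):=\lambda^{1-p}a(\lambda\xi),\qquad
 e_\lambda(\xi;\Psi,G):=a_\lambda(\xi\Psi+G)\Psi^t-b(\xi).
\]
The field $e_\lambda$ collects the errors caused by $a$, by the flattening and by the boundary datum.

\begin{lemma}\label{lem:asymp}
For every $\epsilon>0$ there are $\sigma\in(0,\frac14]$ and $\lambda_o\ge1$, depending only on $\epsilon,n,N,p,\K,|a(0)|,\omega(\cdot)$, with the following property. Suppose that $\lambda\ge\lambda_o$, $\delta\in[0,1]$, $|G_o|\le\sigma$ and $|\Psi-I|+|G-G_o|\le\sigma\delta$. Then
\[
 |e_\lambda(\xi;\Psi,G)-e_\lambda(A;I,G_o)|
 \le\epsilon\Big[(|\xi|+|A|)^{p-2}|\xi-A|+\delta|A|^{p-1}\Big]
\]
for all $\xi,A\in\R^{Nn}$ with $|A|\ge1$.
\end{lemma}

\begin{proof}
In this proof $C$ depends on $n,N,p,\K,|a(0)|,\omega(0)$. By \eqref{omega} and $\lambda\ge1$,
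\begin{equation}\label{alambda}
 |Da_\lambda(\zeta)-Db(\zeta)|\le\omega(\lambda|\zeta|)(1+|\zeta|)^{p-2}.
\end{equation}
In particular $|a_\lambda(\zeta)|+(1+|\zeta|)|Da_\lambda(\zeta)|\le C(1+|\zeta|)^{p-1}$. Since $1+|\xi|\le2|A|+|\xi-A|$, we obtain
\begin{equation}\label{freeze}
\begin{aligned}
 |e_\lambda(\xi;\Psi,G)-e_\lambda(\xi;I,G_o)|
 &\le C\sigma\delta(1+|\xi|)^{p-1}\\
 &\le C\sigma\Big[(|\xi|+|A|)^{p-2}|\xi-A|+\delta|A|^{p-1}\Big].
\end{aligned}
\end{equation}

Now let $F(\zeta):=e_\lambda(\zeta;I,G_o)=a_\lambda(\zeta+G_o)-b(\zeta)$. The homogeneity and H\"older continuity of $Db$ give $|Db(\zeta+G_o)-Db(\zeta)|\le c\sigma^\kappa(1+|\zeta|)^{p-2}$. With \eqref{alambda} this implies
\[
 |DF(\zeta)|\le C\big[\omega(\lambda|\zeta+G_o|)+\sigma^\kappa\big](1+|\zeta|)^{p-2}.
\]
We integrate along the segment $\xi_s:=A+s(\xi-A)$, on which $1+|\xi_s|\le2(|\xi|+|A|)$. Let $S:=\{s\in[0,1]:|\xi_s+G_o|\le\sigma\}$. If $S$ is not empty, then $|\xi-A|\ge1-2\sigma\ge\frac12$, and so $|S|\le2\sigma/|\xi-A|\le4\sigma$. Outside $S$ we have $\omega(\lambda|\xi_s+G_o|)\le\omega(\lambda\sigma)$. Therefore
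\[
 |F(\xi)-F(A)|\le C\big[4\sigma\,\omega(0)+\omega(\lambda\sigma)+\sigma^\kappa\big](|\xi|+|A|)^{p-2}|\xi-A|.
\]
We add \eqref{freeze}, choose $\sigma$ small, and then choose $\lambda_o$ large.
\end{proof}

\section{Proof of the global Lipschitz regularity}

\subsection{Reduction to a model problem}
For some $d>0$, let $w$ be a weak solution of
\begin{equation}\label{model}
 \left\{\begin{array}{cl}
 \partial_tw-\Div\big[b(Dw)+e(x,t,Dw)\big]=f&\text{in }Q_1^+,\\[3pt]
 w=0&\text{on }\Gamma_1,
 \end{array}\right.
\end{equation}
extended to $Q_1$ by odd reflection. Here $e$ is a Carath\'eodory field that is bounded by some multiple of $(1+|\xi|)^{p-1}$. We assume that, for some $\epsilon\in(0,1]$,
\begin{gather}
 |e(x,t,\xi)-e(0,t,A)|\le\epsilon\Big[(|\xi|+|A|)^{p-2}|\xi-A|+|x|^\beta|A|^{p-1}\Big],\label{H1}\\
 \int_{Q_r^+}|f|^{p'}\dz\le\epsilon^{p'}r^{\,n+2-(1-\beta)p'},\label{H2}\\
 \fint_{Q_1}|Dw|^p\dz\le1,\label{H3}
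\end{gather}
for all $(x,t)\in Q_1^+$, all $r\in(0,1]$ and all $\xi,A\in\R^{Nn}$ with $|A|\ge1$.

\begin{proposition}\label{prop:model}
There are $\epsilon=\epsilon(n,N,p,\K,\beta)\in(0,1]$ and $C_*=C_*(n,N,p,\K)$ such that \eqref{model}--\eqref{H3} imply
\[
 \liminf_{r\downarrow0}\fint_{Q_r}|Dw|^p\dz\le C_* .
\]
\end{proposition}

We prove this in Sections \ref{sec:comp}--\ref{sec:iter}. First we bring \eqref{system} into this form.

Since $\partial\Omega$ is compact and of class $C^{1;\beta}$, there are $R_o,\Lambda>0$ with the following property. Let $x_o\in\Omega$, $d_o:=\dist(x_o,\partial\Omega)$ and $\rho\le R_o$. After a rigid motion taking $x_o$ to $0$,
\[
 \Omega\cap B_\rho=\{x\in B_\rho:x_n>\gamma(x')-d_o\},\qquad
 \gamma(0)=0,\quad|D\gamma(x')|\le\Lambda|x'|^\beta,
\]
for some $C^1$ function $\gamma$ on $\{|x'|<\rho\}$. Indeed, if $d_o\ge\rho$ we take $\gamma=0$. Otherwise we place a nearest boundary point at $-d_oe_n$, where the tangent plane is then horizontal. A rotation $O$ replaces $a$ by $a(\xi O)O^t$ and leaves $b$, $\omega$, $|a(0)|$ and $\G$ unchanged.

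Fix $z_o=(x_o,t_o)\in\Omega_T$, $\rho\le R_o$ with $\rho^2\le t_o$, and $\lambda\ge1$. In the above coordinates we define, for $(y,s)\in Q_1$,
\[
 X(y):=\tfrac\rho2y+\gamma\big(\tfrac\rho2y'\big)e_n,\qquad
 Z(y,s):=\Big(X(y),\,t_o+\lambda^{2-p}\big(\tfrac\rho2\big)^2s\Big).
\]
We set $d:=2d_o/\rho$ and
\[
 w:=\tfrac2{\lambda\rho}(u-g)\circ Z,\qquad
 G:=\tfrac1\lambda(Dg)\circ Z,\qquad
 \Psi:=\tfrac\rho2(DX)^{-1}=I-e_n\otimes D\gamma\big(\tfrac\rho2y'\big).
\]

\begin{lemma}\label{lem:transf}
Let $\epsilon\in(0,1]$. There are $c_o=c_o(n,p)$ and constants $\rho_o\in(0,1]$, $\lambda_1\ge1$, depending only on $\epsilon,n,N,p,\K,\partial\Omega,\beta,|a(0)|,\omega(\cdot),\G$, such that the following holds. If $\rho\le\rho_o$ and
\begin{equation}\label{lambda}
 \lambda=c_o\bigg(\frac1{\rho^{n+2}}\int_{Q_\rho(z_o)\cap\Omega_T}|Du|^p\dz\bigg)^{\frac12}+\lambda_1,
\end{equation}
then $w$ satisfies \eqref{model}--\eqref{H3}. Moreover, $|\Psi-I|\le\frac14$ and $|G|\le\frac14$.
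\end{lemma}

\begin{proof}
Take $\sigma$ and $\lambda_o$ from Lemma \ref{lem:asymp}. Choose $\rho_o\le\min\{1,R_o,\frac12\diam\Omega\}$ with $\Lambda\rho_o^\beta\le\sigma/2$, and $\lambda_1\ge\max\{\lambda_o,2\G/\sigma\}$.

Then $|X(y)|\le\rho|y|$, and $X(y)\in\Omega$ if and only if $y\in H$. The map $Z$ has the constant Jacobian $J=\lambda^{2-p}(\rho/2)^{n+2}$. For $r\le1$ we have
\begin{equation}\label{Z}
 Z(Q_r^+)\subset Q_{\rho r}(z_o)\cap\Omega_T,\qquad (Du)\circ Z=\lambda\,(Dw\,\Psi+G).
\end{equation}
Changing variables in the weak formulation, we see that $w$ solves \eqref{model} with
\[
 e(y,s,\xi)=e_\lambda\big(\xi;\Psi(y),G(y,s)\big),\qquad
 f=-\tfrac\rho2\lambda^{1-p}(\partial_tg)\circ Z .
\]

By \eqref{Dg} and our choice of constants,
\[
 \Psi(0)=I,\qquad |G|\le\sigma,\qquad |\Psi(y)-I|+|G(y,s)-G(0,s)|\le\sigma|y|^\beta .
\]
So Lemma \ref{lem:asymp} with $\delta=|y|^\beta$ gives \eqref{H1}. Next, \eqref{gt} and \eqref{Z} give
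\[
 \int_{Q_r^+}|f|^{p'}\dz
 \le\big(\tfrac\rho2\big)^{p'}\lambda^{-p}J^{-1}\G^{p'}(\rho r)^{n+2-(1-\beta)p'}
 \le2^{n+2}\lambda^{-2}\G^{p'}r^{\,n+2-(1-\beta)p'} .
\]
This is \eqref{H2} if $\lambda_1$ is large enough. Finally, by \eqref{double} with $v=0$ and by \eqref{Z},
\[
 \fint_{Q_1}|Dw|^p\dz\le c(n,p)\bigg[\frac1{\lambda^2\rho^{n+2}}\int_{Q_\rho(z_o)\cap\Omega_T}|Du|^p\dz+\Big(\frac\G\lambda\Big)^p\bigg].
\]
Each of the two terms contributes at most $\frac12$ if $c_o$ and $\lambda_1$ are large enough. This proves \eqref{H3}.
\end{proof}

\subsection{The comparison estimate}\label{sec:comp}
Let $w$ satisfy \eqref{model}--\eqref{H3}. For $r\in(0,1]$ and $A\in\R^{Nn}$ we define the excess on the full cylinder $Q_r$ by
\[
 \Phi(r,A):=\|V(Dw)-V(A)\|_r+r^{\beta/2}.
\]

\begin{lemma}\label{lem:comp}
There is $\epsilon_o=\epsilon_o(n,N,p,\K)\in(0,1]$ such that the following holds if $\epsilon\le\epsilon_o$. For every $r\in(0,1]$ there is a $p$-caloric map $v$ in $Q_r$ with
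\[
 \|V(Dw)-V(Dv)\|_r\le c\sqrt\epsilon\,|A|^{p/2}\,\Phi(r,A)\qquad\text{whenever }|A|\ge1 .
\]
\end{lemma}

\begin{proof}
By \eqref{model} we have $\partial_tw\in L^{p'}(-r^2,0;W^{-1,p'}(B_r^+))$. The theory of monotone operators \cite[Chapter III, Proposition 4.1]{Sh} therefore provides a $p$-caloric map $v$ in $Q_r^+$ such that
\[
 \varphi:=w-v\in L^p\big(-r^2,0;W_0^{1,p}(B_r^+)\big),\qquad\varphi(\cdot,-r^2)=0,
\]
and $\partial_t\varphi\in L^{p'}(-r^2,0;W^{-1,p'}(B_r^+))$. Since $v$ vanishes on $\Gamma_r$, its odd extension is $p$-caloric in $Q_r$ by Lemma \ref{lem:reflect}.

We subtract the two systems in $Q_r^+$ and test with $\varphi$. The time derivative contributes $\frac12\int_{B_r^+}|\varphi(\cdot,0)|^2dx\ge0$. The field $e(0,t,A)$ does not depend on $x$, so its integral against $D\varphi$ is zero. By \eqref{mono} we obtain
\begin{align*}
 Y&:=\int_{Q_r^+}|V(Dw)-V(Dv)|^2\dz\\
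 &\phantom{:}\le c\int_{Q_r^+}|e(x,t,Dw)-e(0,t,A)||D\varphi|\dz+c\int_{Q_r^+}|f||\varphi|\dz .
\end{align*}
Recall that $\int_{Q_r^+}|D\varphi|^p\dz\le cY$. By \eqref{H1}, \eqref{young} and Young's inequality, the first integral on the right is at most
\[
 c\,\epsilon\bigg[\int_{Q_r^+}|V(Dw)-V(A)|^2\dz+Y+|A|^pr^{\,n+2+\beta p'}\bigg].
\]
By \eqref{H2} and the inequalities of H\"older, Poincar\'e and Young, the second is at most
\[
 c\,\epsilon\,r^{\frac{n+2}{p'}+\beta}\|D\varphi\|_{L^p(Q_r^+)}\le c\,\epsilon\big[r^{\,n+2+\beta p'}+Y\big].
\]
Since $r^{\beta p'}\le r^\beta$ and $|A|\ge1$, we arrive at
\[
 Y\le c\,\epsilon\,Y+c\,\epsilon\,|A|^pr^{n+2}\Phi(r,A)^2 .
\]
For small $\epsilon_o$ the first term on the right can be absorbed. The claim then follows from \eqref{double}.
\end{proof}

\subsection{Decay of the excess}

\begin{lemma}\label{lem:decay}
For every $M\ge1$ there is $L_M=L_M(n,N,p,\K)\ge1$ with the following property. Let $\epsilon\le\epsilon_o$, $r\in(0,1]$, $1\le|A|\le M$ and $\Phi(r,A)\le3$. Then there is $A'\in\R^{Nn}$ such that
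\begin{align}
 |A'-A|&\le L_M\,\Phi(r,A),\label{drift}\\
 \Phi(\theta r,A')&\le L_M\Big(\theta^\alpha+\theta^{\beta/2}+\theta^{-\frac{n+2}2}\sqrt\epsilon\Big)\Phi(r,A)
 \qquad\text{for all }\theta\in(0,\tfrac18].\label{decay}
\end{align}
\end{lemma}

\begin{proof}
Take $v$ from Lemma \ref{lem:comp}. By the triangle inequality,
\[
 E:=\|V(Dv)-V(A)\|_r\le cM^{p/2}\Phi(r,A).
\]
In particular $\fint_{Q_r}|Dv|^p\dz=\|V(Dv)\|_r^2\le cM^p$. So Lemma \ref{lem:apriori} applies with $cM$ in place of $M$, and it gives \eqref{drift} for $A':=Dv(0)$. Moreover,
\[
 \Phi(\theta r,A')\le\theta^{-\frac{n+2}2}\|V(Dw)-V(Dv)\|_r+\sup_{Q_{\theta r}}|V(Dv)-V(A')|+\theta^{\beta/2}r^{\beta/2}.
\]
We estimate the first term by Lemma \ref{lem:comp}, the second by Lemma \ref{lem:apriori}, and the third by $r^{\beta/2}\le\Phi(r,A)$. This gives \eqref{decay}.
\end{proof}

\subsection{The iteration}\label{sec:iter}

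\begin{proof}[Proof of Proposition \ref{prop:model}]
Put $M:=2+3L_1$ and $L:=\max\{L_1,L_M\}$. These constants depend only on $n,N,p,\K$. Choose first $\theta\in(0,\frac18]$ and then $\epsilon\in(0,\epsilon_o]$ so that
\begin{equation}\label{choice}
 L\Big(\theta^\alpha+\theta^{\beta/2}+\theta^{-\frac{n+2}2}\sqrt\epsilon\Big)\le\frac1{6L}.
\end{equation}
We construct matrices $A_k$, $k\ge0$, such that $\Phi_k:=\Phi(\theta^k,A_k)\le3$ and one of the following holds:
\[
 \text{(a)}\quad|A_k|=1,\qquad\qquad
 \text{(b)}\quad|A_k|\ge1\ \text{ and }\ |A_k|+2L\Phi_k\le M .
\]
Let $A_0$ be any matrix of norm one. By \eqref{H3} we have $\Phi_0\le\|V(Dw)\|_1+|V(A_0)|+1\le3$.

Suppose that $A_k$ has been found. We apply Lemma \ref{lem:decay} with $r=\theta^k$ and $A=A_k$, using the bound $|A_k|\le1$ in case (a) and $|A_k|\le M$ in case (b). By \eqref{decay} and \eqref{choice}, the resulting matrix $A'$ and its excess $\Phi':=\Phi(\theta^{k+1},A')$ satisfy
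\[
 2L\Phi'\le\tfrac13\Phi_k\le1 .
\]
Together with \eqref{drift} this gives
\[
 |A'|+2L\Phi'\le
 \begin{cases}
 1+3L_1+1=M&\text{in case (a)},\\[2pt]
 |A_k|+L\Phi_k+\tfrac13\Phi_k\le M&\text{in case (b)}.
 \end{cases}
\]
If $|A'|\ge1$, we set $A_{k+1}:=A'$. Then $\Phi_{k+1}=\Phi'\le1$ and (b) holds. If $|A'|<1$, we set $A_{k+1}:=A_0$. Then (a) holds, and
\[
 \Phi_{k+1}\le\Phi'+|V(A')|+|V(A_0)|\le3 .
\]
This completes the construction.

For every $k$ we now have $|A_k|\le M$, and hence
\[
 \fint_{Q_{\theta^k}}|Dw|^p\dz=\|V(Dw)\|_{\theta^k}^2\le\big(3+M^{p/2}\big)^2=:C_* .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\subsubsection{The gradient bound}
Take $\epsilon$ from Proposition \ref{prop:model}, and then $\rho_o$ and $\lambda_1$ from Lemma \ref{lem:transf}. By the Lebesgue differentiation theorem for parabolic cylinders, a.e.\ $z_o\in\Omega_T$ satisfies
\[
 \lim_{r\downarrow0}\fint_{Q_r(z_o)}\big||Du|^p-|Du(z_o)|^p\big|\dz=0 .
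\]
Fix such a point and $\rho\le\rho_o$ with $\rho^2\le t_o$, and define $\lambda$ by \eqref{lambda}. For $r<\min\{1,d\}$ we have $Q_r=Q_r^+$, and $Z(Q_r)$ fills the fixed fraction $2^{-n-2}\lambda^{2-p}$ of $Q_{\rho r}(z_o)$. So \eqref{Z}, Lemma \ref{lem:transf} and Proposition \ref{prop:model} give
\begin{align*}
 |Du(z_o)|^p&=\lim_{r\downarrow0}\fint_{Z(Q_r)}|Du|^p\dz
 =\lambda^p\lim_{r\downarrow0}\fint_{Q_r}|Dw\,\Psi+G|^p\dz\\
 &\le c(p)(C_*+1)\lambda^p .
\end{align*}
In view of \eqref{lambda}, this is \eqref{main} with the stated dependence of the constants. The choice $\rho=\min\{\rho_o,\sqrt\tau\}$ shows that $Du\in L^\infty(\Omega\times(\tau,T))$.

\subsubsection{Lipschitz continuity}
We now know that $|Du|+|a(Du)|\le m$ a.e.\ in $\Omega\times(\tau,T)$ for some finite $m$. In this last step $C$ depends only on $n,N$ and $\Omega$. Since $\Omega$ is a bounded $C^1$ domain and $u\in C^0([0,T];L^2)$, the map $u(\cdot,t)$ is Lipschitz continuous on $\Omega$ with constant $Cm$ for every $t\in(\tau,T)$.

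Let $x\in\Omega$ and $\tau<t_1<t_2<T$, and put $r:=\sqrt{t_2-t_1}$. If $r$ is small in terms of $\Omega$, then $\Omega\cap B_{Cr}(x)$ contains a ball $B$ of radius $r$. Choose $0\le\eta\in C_0^\infty(B)$ with $\int\eta\,dy=1$ and $\int|D\eta|\,dy\le C/r$. The system \eqref{system} gives
\[
 \bigg|\int_B\big(u(y,t_2)-u(y,t_1)\big)\eta\,dy\bigg|
 \le\int_{t_1}^{t_2}\!\!\int_B|a(Du)||D\eta|\,dy\,dt\le Cmr .
\]
By the spatial Lipschitz bound, $\int_Bu(y,t_i)\eta\,dy$ differs from $u(x,t_i)$ by at most $Cmr$. Hence
\[
 |u(x,t_2)-u(x,t_1)|\le Cm\sqrt{t_2-t_1}.
\]
Longer time intervals are split into a bounded number of short ones. Thus $u\in C^{0;1,1/2}(\Omega\times(\tau,T),\R^N)$, and Theorem \ref{thm:main} is proved. \hfill$\Box$

\end{document}
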